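# A Classical Realizability Model for Dependent Types without Value Restriction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We interpret intensional Martin-Löf type theory, extended with double negation elimination at every type, in Krivine's classical realizability. The theory has universes, W-types, strong sums and $\beta\eta$-conversion under binders, and none of its rules is restricted to values. Each of its theorems about extensional objects of finite type is realized, for every pole, by a single program whose only effects are *call/cc* and *quote*. It follows that excluded middle and the type-theoretic axiom of choice together do not prove Zermelo's axiom of choice, nor even that the reals can be well-ordered. The difficulty is to represent functions finely enough for choice to be realizable, and coarsely enough for conversion to hold. We represent a function by the table of its results on suspended arguments.

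## Introduction

Type systems that combine dependent types with control operators restrict the rules

$$\frac{t:\Pi_{x:A}B\qquad u:A}{t\,u:B[x:=u]}\qquad\qquad\frac{p:\Sigma_{x:A}B}{p.2:B[x:=p.1]}$$

to pure arguments $u$ and $p$. Lepigre [14] showed, for the first rule and in a second-order system, that being equivalent to a value is enough. We study what happens when the restriction is dropped altogether, in a full type theory.

Let $\mathrm{MLTT}$ be intensional Martin-Löf type theory with:

- the types $\Pi$ and $\Sigma$, with their $\beta$ and $\eta$ rules;
- the types $\mathbf 0$, $A+B$, $\mathbb N$, $W$ and $\mathrm{Id}$, with dependent eliminators and their computation rules;
- cumulative universes $U_0:U_1:\cdots$, closed under all these formers.

Conversion is a congruence. In particular it passes under $\lambda$, which is the $\xi$ rule. The theory $\mathrm{MLTT}^c$ adds, for each $j$, a constant

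$$\mathcal C_j:\Pi_{X:U_j}\,\neg\neg X\to X$$

with the type of a control operator [6]. It yields a term $\mathsf{em}:\Pi_{X:U_j}\,X+\neg X$, whose results may be used freely in programs and in types. For example, given $P:(\mathbb N\to\mathbb N)\to\mathbb N$, we can define

$$\varepsilon\,P\;=\;\mathsf{case}\ \mathsf{em}\,(\Sigma_x\,P\,x=0)\ \mathsf{of}\ \ \mathsf{inl}\,p\to p.1\ \mid\ \mathsf{inr}\,q\to\lambda n.0 .$$

This term picks a point in every nonempty set of reals. However, it does so from a presentation $P$ of the set, and nothing says that two presentations give the same point.

### About the value restriction and choice

The constants $\mathcal C_j$ come with no conversion rule. Herbelin [7] showed that the usual reduction rules for control are incompatible with unrestricted strong sums. Pédrot and Tabareau [21] proved a general form of this obstruction. The computational meaning of $\mathrm{MLTT}^c$ must therefore come from a model.

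Such a model has to account for choice. Martin-Löf [15] distinguished the *intensional* axiom of choice, a theorem of $\mathrm{MLTT}$, from Zermelo's *extensional* axiom $\mathrm{AC}_{\mathrm{ext}}$. The latter concerns types equipped with equivalence relations. It asks that every total relation compatible with them have a choice function compatible with them.

Carlström [3] proved that $\mathrm{AC}_{\mathrm{ext}}$ is equivalent to the conjunction of intensional choice, excluded middle and a principle $\mathrm{Ext}_-$. This principle provides representatives for functions modulo pointwise equality, and it follows from function extensionality. His theorem does not say whether $\mathrm{Ext}_-$ can be omitted. If it could, dropping the value restriction would commit us to the full axiom of choice.

### Main results

We work in ZFC with inaccessible cardinals $\kappa_0<\kappa_1<\cdots$, one for each universe. Given a sentence $\varphi$ of arithmetic in all finite types, let $\varphi^*$ be its usual rendering in type theory, with quantifiers ranging over extensional functionals. We build a model of $\mathrm{MLTT}^c$ inside every standard Krivine realizability model (Theorem 4), and obtain two results.

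1. **Adequacy** (Theorem 5). From a proof of $\varphi^*$ in $\mathrm{MLTT}^c$ one computes a $\lambda$-term with *call/cc* and *quote* that realizes $\varphi$ for every pole.
2. **Independence** (Theorem 6). $\mathrm{MLTT}^c$ proves neither $\mathrm{AC}_{\mathrm{ext}}$, nor $\mathrm{Ext}_-$, nor the existence of a well-ordering of the reals.

Both results become false if function extensionality is added (Corollary 1). The extracted program is obtained through the model; it is not the original proof term with its types erased.

The obstacle is the $\xi$ rule. The instruction *quote* realizes choice for families indexed by *codes*, so functions must be represented by codes rather than by graphs. Convertible bodies must receive the same code. Replacing a closed subterm by an equal one must also preserve the code, even when the equality depends on a classical decision. Finally, codes cannot be plain syntax with parameters: by Cantor's argument, $\mathrm{MLTT}^c$ proves that no map $(X\to\mathbb N)\to X$ is injective.

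Our code for a function is the table of its results on *suspended* arguments. A suspended argument hides a value behind a name. Any computation that needs this value is suspended in turn, and records how to resume. The table can thus be formed with finitely many classical decisions. The function is recovered by looking up the argument and resuming (Theorem 1).

### Related work

Herbelin [8] and Miquey [18] prove dependent choice in a classical arithmetic whose strong sums are syntactically restricted. These systems, like that of [14], have no universes. Miquel [16] extends classical realizability to the calculus of constructions with universes, with classical reasoning confined to propositions. We know of no earlier classical realizability model for the unrestricted theory, and of no earlier proof of Theorem 6.

We rely on Krivine's realizer for non-extensional choice and on his model of threads [11, 12]. Krivine later realized the full axiom of choice in a specially designed algebra [13]. For arithmetical conclusions, choice can also be removed by relativizing to the constructible universe. Neither method yields Theorem 5, since both apply equally to the extensional theory, for which that theorem is false.

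The $\xi$ rule was also the obstacle to proving Church's thesis consistent with type theory [10]. Pédrot [20] overcame it by quoting normal forms, in an intuitionistic setting. In a direction opposite to ours, Park [19] shows that global choice does not imply excluded middle.

Our construction borrows nominal sets [5], dialogue trees [4], hereditary substitution [22], the reflection map of normalization by evaluation [2], and Allen's inductive definition of universes [1].

## 1 Syntax, Operations and Evaluation

### 1.1 The ambient model

We use the standard realizability algebras of [12]. Programs are $\lambda$-terms with *call/cc* and the instruction $\varsigma$ (*quote*). Its rule is $\varsigma\star\xi\cdot\eta\cdot\pi\succ\xi\star\underline n_\eta\cdot\pi$, where $n_\eta$ is the number of the term $\eta$.

A pole determines, over the ground model $\mathcal M$, a realizability model $\mathcal N$ of $\mathrm{ZF}_\varepsilon$, a conservative extension of ZF. A formula *holds* in $\mathcal N$ if it is realized by a program containing no continuation. Such formulas are closed under classical deduction, and realizers are computed from proofs. Comprehension and inductive definitions are available in $\mathcal N$. We also use the following facts from [12].

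- **(K1)** Each ground set $X$ has a copy $\gimel X$ in $\mathcal N$, and ground functions act on these copies. Every universal Horn formula built from equations that is true in $\mathcal M$ holds in $\mathcal N$, with a realizer independent of the pole.
- **(K2)** There is a pole, that of the *model of threads*, for which $\bot$ does not hold and "$\mathbb R$ cannot be well-ordered" holds.

Ground relations are read in $\mathcal N$ through their characteristic functions, so (K1) transfers any true implication between them. Disjunctions do not transfer. For instance, the integers $\mathbb N$ of $\mathcal N$ may form a proper subset of $\gimel\mathbb N$.

Let $\mathbb G$ be the ground set of all sets of stacks. We call its elements *guards*. Let $T$ be the predicate on $\gimel\mathbb G$ such that $T(s)$ has falsity value $s$. The next lemma is Krivine's non-extensional axiom of choice.

**Lemma 1.** *Let $X$ and $Y$ be nonempty ground sets. In $\mathcal N$, for every relation $R\subseteq\gimel X\times\gimel Y$ there is $g\in\gimel((\mathbb G\times Y)^{X\times\mathbb N})$ with the following property. For all $x$, writing $g(x,n)=(s_n,y_n)$, we have*

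$$T(s_n)\leftrightarrow R(x,y_n)\qquad\text{and}\qquad\exists y\,R(x,y)\to\exists n\in\mathbb N\ T(s_n).$$

*Proof.* In $\mathcal M$, choose $y_n$ so that the term with number $n$ realizes $R(x,y_n)$, if this is possible. Let $s_n$ be the falsity value of $R(x,y_n)$. The equivalence is then realized by identities. The program $\lambda u\,\lambda k\ \varsigma\,(\lambda n\ k\,n\,u)\,u$ realizes $R(x,y)\to\neg\forall n\in\mathbb N\,\neg T(s_n)$. ∎

### 1.2 Values

This subsection and the next take place in $\mathcal M$. Fix a countably infinite set of *names* $\nu,\mu,\dots$ We use the vocabulary of nominal sets [5]. All objects have finite support, and *equivariant* means invariant under permutations of names. We write $\nu\,\#\,x$ for freshness, $\langle\nu\rangle v$ for name abstraction, and $b@\nu$ for the body of an abstraction $b$ at a fresh name.

**Definition 1.** Values and dialogues are given by the grammar

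$$\begin{aligned}v,A&::=c(v_1,\dots,v_n)\ \mid\ \mathsf{lam}(A,r)\ \mid\ \mathsf{node}(d_\nu)_{\nu\in S}\\ d&::=\mathsf{ret}\,v\ \mid\ \mathsf{ask}(s;d_0,d_1,\dots).\end{aligned}$$

Here $S$ is a nonempty finite set of names and $s\in\mathbb G^{\mathbb N}$. The *table* $r$ maps each element of the set $D(A)$, defined below, to an abstraction $\langle\nu\rangle v$. The constructors $c$ are

$$\bullet,\ 0,\ \mathsf S,\ \mathsf{inl},\ \mathsf{inr},\ \mathsf{pair},\ \mathsf{sup},\ \mathsf{refl},\ \mathsf{done},\qquad\mathsf{Empty},\ \mathsf{Nat},\ \mathsf{Sum},\ \mathsf{Id},\ \mathsf{Pi},\ \mathsf{Sig},\ \mathsf W,\ \mathsf U_j .$$

A descending path may be infinite, but it crosses only finitely many constructors and $\mathsf{lam}$'s.

A node is a suspended computation, and $d_\nu$ says how it resumes when $\nu$ is released. A question $\mathsf{ask}(s;\dots)$ will be answered by the least $n$ such that $T(s_n)$. The value $\bullet$ is a default.

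The *components* of $c(\vec v)$ are the $v_i$. Those of $\mathsf{lam}(A,r)$ are $A$ and the bodies in $r$. The *heads* of a node are the non-node values reached from it through nodes and dialogues only. There are countably many of them.

**Definition 2.** The *rank* of a non-node value is the least ordinal above the ranks of its components. Its *size* is the supremum of their sizes, with three exceptions:

$$\|\mathsf U_j\|=\kappa_j,\qquad\|\mathsf W(v)\|=\|v\|+1,\qquad\|\mathsf{lam}(A,r)\|=\max\big(\|A\|+1,\ \sup\nolimits_x\|r(x)\|\big).$$

The rank and size of a node are the suprema of those of its heads. The set $D_\alpha$ consists of the values of size $\le\alpha$, except that $D_{\kappa_j}$ consists of those of size $<\kappa_j$. We put $D(A)=D_{\|A\|}$, $\kappa=\sup_j\kappa_j$ and $V=D_\kappa$.

Tables in $D_\alpha$ are indexed by sets $D_\beta$ with $\beta<\alpha$. The two definitions therefore form a recursion on size, and then on rank. Counting trees gives $|D_\alpha|<\kappa_j$ for $\alpha<\kappa_j$, by induction on $\alpha$. The sets $D_\alpha$ increase with $\alpha$, and a node lies in $D_\alpha$ whenever its heads do.

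The set $S(v)$ of *visible names* is defined by

$$S(c(\vec v))=\bigcup_iS(v_i),\qquad S(\mathsf{node}(d_\nu)_{\nu\in S})=S,\qquad S(\mathsf{lam}(A,r))=S(A)\cup\big(S(r(\bullet)@\nu)\setminus\{\nu\}\big),$$

with $\nu$ fresh. For a tuple we take the union.

### 1.3 Operations

An *operation* is an equivariant map from tuples of values to dialogues. We compose operations in call-by-value notation: $G(H(x),y)$ is the dialogue $H(x)$ with each leaf $\mathsf{ret}\,z$ replaced by $G(z,y)$. A value $v$ stands for $\mathsf{ret}\,v$. All cases not listed below return $\bullet$.

**Tabulation.** Let $d(\nu,x)$ be a finitely supported family of dialogues, for $x\in D(A)$ and fresh $\nu$. The dialogue $\mathsf{tab}(A,d)$ has the same tree of questions as $d(\nu,\bullet)$. Its leaf at a given address is $\mathsf{lam}(A,x\mapsto\langle\nu\rangle v_x)$. Here $v_x$ is the leaf of $d(\nu,x)$ at that address, or $\bullet$ if there is none.

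**Release.** If $\nu\notin S(v)$ then $\partial_\nu v=v$. Otherwise,

$$\begin{aligned}\partial_\nu\,\mathsf{node}(d_\mu)_{\mu\in S}&=d_\nu,\qquad\qquad\partial_\nu\,c(\vec v)=c(\partial_\nu\vec v),\\ \partial_\nu\,\mathsf{lam}(A,r)&=\mathsf{tab}\big(\partial_\nu A,\ (\mu,x)\mapsto\partial_\nu(r(x)@\mu)\big).\end{aligned}$$

By simultaneous induction on rank, this is well defined, and no leaf of $\partial_\nu v$ has greater rank or size than $v$. In particular, the last clause only consults entries of $r$ that exist.

**Application.** For $f=\mathsf{lam}(A,r)$ and $x\in D(A)$, we put

$$f[x]=\partial_\nu(r(x)@\nu)\qquad\text{with }\nu\,\#\,(f,x).$$

Leaves whose support contains $\nu$ are replaced by $\bullet$, so the choice of $\nu$ is irrelevant. The leaves of $f[x]$ have smaller rank than $f$, and no greater size.

**Suspension.** When $S(y)\neq\emptyset$, we put

$$\mathsf{wait}(G,y)=\mathsf{node}\big(G(\partial_\nu y)\big)_{\nu\in S(y)}.$$

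Suppose that an equivariant set of tuples is declared *ready*, and that it contains all tuples without visible names. We define, by corecursion,

$$\widehat G(y)=\mathsf{done}(G(y))\ \text{ if $y$ is ready},\qquad\widehat G(y)=\mathsf{wait}(\widehat G,y)\ \text{ otherwise}.$$

Until Section 3, a tuple is ready when its first component is not a node. We write $\theta\cdot a$, $\theta.1$ and $\theta.2$ for the operations obtained in this way from $(\mathsf{done}(f),a)\mapsto f[a]$ and from the two projections of $\mathsf{done}(\mathsf{pair}(a,b))$. The *suspended argument* $\delta_\nu(x)$ is the node with $S=\{\nu\}$ and $d_\nu=\mathsf{ret}\,\mathsf{done}(x)$.

**Reflection.** The operation ${\uparrow}(A,\theta)$ $\eta$-expands a suspension at the type $A$. We use the abbreviation

$$\mathsf{abs}(A,G)=\mathsf{tab}\big(A,\ (\nu,x)\mapsto G({\uparrow}(A,\delta_\nu(x)))\big).$$

In the following clauses, $\theta$ is a node and $F=\mathsf{lam}(A_0,r)$.

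$$\begin{aligned}{\uparrow}(A,\mathsf{done}(v))&=v\\ {\uparrow}(\mathsf{Pi}(F),\theta)&=\mathsf{abs}\big(A_0,\ a\mapsto{\uparrow}(F[a],\theta\cdot a)\big)\\ {\uparrow}(\mathsf{Sig}(F),\theta)&=\mathsf{let}\ a={\uparrow}(A_0,\theta.1)\ \mathsf{in}\ \mathsf{pair}\big(a,{\uparrow}(F[a],\theta.2)\big)\\ {\uparrow}(A,\theta)&=\mathsf{wait}({\uparrow},(A,\theta))\qquad\text{for any other }A.\end{aligned}$$

In the first three clauses, leaves outside $D(A)$ are replaced by $\bullet$, where $A$ is the first argument. The definition is by induction on the rank of $A$. The second and third clauses use smaller ranks. The last is a corecursion guarded by a node, and does not increase the rank. Since release does not increase size, all leaves of ${\uparrow}(A,\theta)$ lie in $D(A)$.

**Eliminators.** An eliminator $E(h,y)$ has a principal argument $h$. The tuple $y$ contains a motive $M$ and the branches. On constructors we use the computation rules:

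$$\begin{aligned}\mathsf{case}(\mathsf{inl}(a),M,f,g)&=f[a],&\mathsf{case}(\mathsf{inr}(b),M,f,g)&=g[b],\\ \mathsf{rec}(0,M,z,f)&=z,&\mathsf{rec}(\mathsf S(n),M,z,f)&=f[n][\mathsf{rec}(n,M,z,f)],\end{aligned}$$

$$\mathsf J(\mathsf{refl},M,a,b,f)=f[a],$$

$$\mathsf{wrec}(\mathsf{sup}(a,g),M,f)=f[a][g]\big[\mathsf{abs}(B,\ b\mapsto\mathsf{wrec}(g[b],M,f))\big]\quad\text{for }g=\mathsf{lam}(B,r).$$

The eliminator of $\mathsf{Empty}$ has no such rule. When $h$ is a node, we put

$$E(h,y)={\uparrow}\big(M[h],\widehat E(h,y)\big),$$

reading $M[a][b][h]$ for $M[h]$ in the case of $\mathsf J$. This is a definition by induction on the rank of $h$. At each rank we define $E$ on non-nodes, then $\widehat E$, then $E$ on nodes.

### 1.4 Open values and their evaluation

From now on we reason in $\mathcal N$. The stages below, and the maps from stages to values or dialogues, are elements of copies $\gimel X$ of ground sets. Pointwise calculations on them are instances of (K1). Case distinctions are only made on finite data and on shapes defined inductively in $\mathcal N$.

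**Definition 3.** A *stage* $K$, with a finite set of *labels* $i$, is a nonempty equivariant set of tuples $k=(\nu_i,x_i)_i$. The $\nu_i$ are distinct names, and $x_i\in V$. A *projection* $p:K'\to K$ is an injection of the labels of $K$ into those of $K'$, such that forgetting the other coordinates sends $K'$ into $K$.

Let $A:K\to V$ be equivariant, with sizes below $\kappa$. We define a stage with one new label:

$$K.A=\{(k,(\nu,x))\mid k\in K,\ x\in D(A(k)),\ \nu\,\#\,(k,x)\}.$$

For an equivariant $b:K.A\to V$ we put

$$\Lambda(A,b)(k)=\mathsf{lam}\big(A(k),\ x\mapsto\langle\nu\rangle b(k,(\nu,x))\big).$$

The map $\Lambda(A,b)$ determines $A$ and $b$. We write $v\sqsubseteq A$ when $v(k)\in D(A(k))$ for all $k$.

**Definition 4.** The *open values* over $K$ are equivariant maps $v:K\to V$. They are defined inductively, together with a set of labels $I(v)$.

- If the $v_i$ are open values, so is $c(\vec v)$, with $I=\bigcup_iI(v_i)$.
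- If $A$ and $b$ are open values over $K$ and $K.A$, so is $\Lambda(A,b)$. Its set $I$ is $I(A)\cup I(b)$ without the new label.
- Let $I\ne\emptyset$. Suppose that each $v(k)$ is a node with names $\{\nu_i\mid i\in I\}$, and that $v(k)$ only depends on the coordinates in $I$. Then $v$ is an open value with $I(v)=I$. We again call it a node.

**Lemma 2.** *Open values are stable under precomposition with projections. If $v$ is open, then $S(v(k))=\{\nu_i\mid i\in I(v)\}$, and $v(k)$ only depends on the coordinates in $I(v)$.*

*Proof.* By induction on $v$. For the last claim about $\Lambda(A,b)$, let $k$ and $k'$ agree on $I$. Then $A(k)=A(k')$. Given $x$, choose $\nu$ fresh for $k$, $k'$ and $x$. The two extended tuples agree on $I(b)$, so the two table entries are equal. ∎

**Definition 5.** An equivariant family $d$ of dialogues over $K$ *runs to* $v:K\to V$ in the following two cases, read inductively.

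- We have $d(k)=\mathsf{ret}\,v(k)$ for all $k$.
- We have $d(k)=\mathsf{ask}(s;d_0(k),d_1(k),\dots)$ with the same $s$ for all $k$, there is a least $n\in\mathbb N$ such that $T(s_n)$, and $d_n$ runs to $v$.

For an operation $G$ and open values $y$, we say that $G(y)$ is *defined* if $k\mapsto G(y(k))$ runs to an open value. We then write $G(y)$ for that value.

**Lemma 3.** *Runs are deterministic, and they commute with projections and with composition of operations. If a family $d$ over $K.A$ runs to $b$, then $\mathsf{tab}(A,d)$ runs to $\Lambda(A,b)$.*

*Proof.* By induction on the run. For the last claim, the questions along the run are the same at every point of $K.A$, including the points with $x=\bullet$. The dialogue $\mathsf{tab}(A,d)$ therefore asks these questions, and then collects the leaves given by $b$. ∎

**Definition 6.** A *world* $w=(K,m)$ is a stage with at most one *marked* label $m$. A *move* $\sigma:(K,m)\to(K',m')$ consists of a projection $p:K'\to K$ and a decision to *keep*, *drop* or *release* the mark.

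If the mark is kept, $m'$ is its image. Otherwise, $m'$ is absent or is a label that does not come from $K$. A move from an unmarked world always drops. The composite $\sigma\tau$ (first $\sigma$, then $\tau$) takes the first decision other than "keep", if there is one. This defines a category.

Let $\mathcal O(w)$ be the set of open values $v$ over $K$ such that $\partial_{\nu_m}v$ is defined, when $w$ is marked. A move acts on it by

$$v\sigma=(\partial_{\nu_m}v)\circ p\ \text{ if $\sigma$ releases},\qquad v\sigma=v\circ p\ \text{ otherwise}.$$

Releasing a label outside $I(v)$ has no effect. Hence $v\sigma\in\mathcal O(w')$ and $(v\sigma)\tau=v(\sigma\tau)$. Constructors commute with moves.

We write ${\downarrow}$ for the move from $(K,m)$ to the unmarked world $K$ that releases $m$. Every releasing move is ${\downarrow}$ followed by a move that acts by precomposition. So, by Lemma 3, an operation commutes with all moves as soon as it commutes with ${\downarrow}$.

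**Lemma 4.** *Let $y$ be a tuple in $\mathcal O(w)$ with $I(y)\ne\emptyset$. Suppose that $H(y(k))=\mathsf{wait}(H,y(k))$ for all $k$. Then $H(y)$ is defined and is a node. If $w$ is marked and $H(y{\downarrow})$ is defined, then $H(y)\in\mathcal O(w)$ and $H(y){\downarrow}=H(y{\downarrow})$.*

*Proof.* The first claim follows from Lemma 2, with $I(H(y))=I(y)$. If $m\in I(y)$, the dialogue stored under $\nu_m$ is $H(\partial_{\nu_m}y)$, which runs to $H(y{\downarrow})$. Otherwise ${\downarrow}$ changes neither $y$ nor $H(y)$. ∎

## 2 Types and Semantics

### 2.1 Candidates and abstraction

Let $A\in\mathcal O(w)$, and let $X$ assign a set $X_\sigma\subseteq\mathcal O(w')$ to each move $\sigma:w\to w'$. The *restriction* of $(A,X)$ along $\sigma$ is $(A\sigma,\ \tau\mapsto X_{\sigma\tau})$. A *thunk* for $(A,X)$ is a $\theta\in\mathcal O(w)$ such that each $\theta\sigma$ is either a node, or $\mathsf{done}(x)$ with $x\in X_\sigma$.

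**Definition 7.** The pair $(A,X)$ is a *candidate*, with *code* $A$, if $A\sqsubseteq\mathsf U_j$ for some $j$ and the following conditions hold.

- **(C1)** If $x\in X_\sigma$ then $x\tau\in X_{\sigma\tau}$.
- **(C2)** If $x\in X_\sigma$ then $x\sqsubseteq A\sigma$.
- **(C3)** If $\theta$ is a thunk for the restriction along $\sigma$, then ${\uparrow}(A\sigma,\theta)$ is defined and lies in $X_\sigma$. Moreover ${\uparrow}(A\sigma,\theta)\tau={\uparrow}(A\sigma\tau,\theta\tau)$.

We write $\llbracket A\rrbracket$ for $X_{\mathrm{id}}$. A *family* on $(A,X)$ is a map $t$ sending each $\sigma:w\to w'$ and $x\in X_\sigma$ to $t(\sigma,x)\in\mathcal O(w')$, such that $t(\sigma,x)\tau=t(\sigma\tau,x\tau)$. Its restriction along $\sigma$ is written $t\sigma$.

Condition (C3) only needs checking when $\theta$ is a node. For $\theta=\mathsf{done}(x)$ it follows from (C1) and (C2).

Let $\pi$ be the dropping move from $w=(K,m)$ to the unmarked world $K.A$. Define $\delta(k,(\nu,x))=\delta_\nu(x)$. This is a node, and it remains one under all moves from that world. Hence $u={\uparrow}(A\pi,\delta)$ lies in $X_\pi$. We define

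$$\lambda t=\Lambda\big(A,\ t(\pi,u)\big).$$

By Lemma 3, $\mathsf{abs}(A,G)=\lambda t$ whenever $G(u)=t(\pi,u)$.

A family is an arbitrary object of $\mathcal N$, whereas $\lambda t$ lies in the copy of a ground set. The next theorem shows that no information is lost.

**Theorem 1.** *For every family $t$ on a candidate $(A,X)$ at $w$:*

1. *$\lambda t\in\mathcal O(w)$, and $(\lambda t)\sigma=\lambda(t\sigma)$ for every move $\sigma$;*
2. *$(\lambda t)[x]=t(\mathrm{id},x)$ for every $x\in\llbracket A\rrbracket$.*

*Proof.* Write $b=t(\pi,u)$.

(1) A non-releasing move with projection $p$ induces a projection $K'.(A\circ p)\to K.A$. It carries $\delta$ and $u$ to their counterparts for the restricted candidate. Since $t$ commutes with moves, it carries $b$ to the body of $\lambda(t\sigma)$.

It remains to treat ${\downarrow}$. Put $A'=A{\downarrow}$. Release does not increase size, so $K.A'\subseteq K.A$. Let $\rho:w\to(K.A',m)$ keep the mark. Since $m\notin I(\delta)$, the node $\delta$ is a thunk in this world. We can therefore form

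$$b^+=t\big(\rho,{\uparrow}(A\rho,\delta)\big).$$

Dropping the mark shows that $b^+$, as a map, is the restriction of $b$ to $K.A'$. Releasing the mark shows, by (C3), that $b^+{\downarrow}$ is the body of $\lambda(t{\downarrow})$.

If $m\in I(\lambda t)$, the definition of release and Lemma 3 give

$$(\lambda t){\downarrow}=\Lambda(A',b^+{\downarrow})=\lambda(t{\downarrow}).$$

Otherwise $A'=A$ and $b^+{\downarrow}=b$, and the same equations hold.

(2) Consider the stage

$$K^x=\{(k,(\nu,x(k)))\mid k\in K,\ \nu\,\#\,k\}.$$

It is contained in $K.A$, by (C2) and the equivariance of $x$. Let $\ell$ be its new label and $p:K^x\to K$ its projection. Let $\rho:w\to(K^x,\ell)$ be the dropping move.

In this world $\delta{\downarrow}=\mathsf{done}(x\circ p)$, so $\delta$ is again a thunk. By (C3), $u^x={\uparrow}(A\rho,\delta)$ lies in $X_\rho$ and satisfies $u^x{\downarrow}=x\circ p$. As before, $t(\rho,u^x)$ is the restriction of $b$ to $K^x$. Since $t$ commutes with moves,

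$$t(\rho,u^x){\downarrow}=t(\rho{\downarrow},x\circ p)=t(\mathrm{id},x)\circ p.$$

Thus the family $\partial_\nu\,b(k,(\nu,x(k)))$ runs to $t(\mathrm{id},x)(k)$. By equivariance, $\nu$ is fresh for this result. This is the definition of $(\lambda t)[x]=t(\mathrm{id},x)$. ∎

### 2.2 Type formers

A *dependent candidate* over $(A,X)$ is a family $B$ together with a candidate of code $B(\sigma,x)$ for each $\sigma$ and $x$, compatibly with restriction.

**Definition 8.** We form the following pairs at a world $w$. In each case we describe the set $Z_\sigma$ of elements at a move $\sigma$.

- *Products.* The code is $\mathsf{Pi}(\lambda B)$. The elements are the $\lambda t$, where $t$ is a family on the restriction of $(A,X)$ with $t(\tau,x)\in\llbracket B(\sigma\tau,x)\rrbracket$.
- *Strong sums.* The code is $\mathsf{Sig}(\lambda B)$. The elements are the $\mathsf{pair}(a,b)$ with $a\in X_\sigma$ and $b\in\llbracket B(\sigma,a)\rrbracket$.

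The remaining types contain nodes. For a code $C$, a node $x\in\mathcal O(w')$ is *admissible* at $\sigma:w\to w'$ if $x\sqsubseteq C\sigma$ and, when $w'$ is marked, $x{\downarrow}\in Z_{\sigma{\downarrow}}$.

- *Inductive types.* Here $Z$ is the least assignment that contains its admissible nodes and the following values.
  - For $\mathsf{Empty}$: no others.
  - For $\mathsf{Nat}$: $0$, and $\mathsf S(x)$ for $x\in Z_\sigma$.
  - For $\mathsf{Sum}(A,A')$: $\mathsf{inl}(a)$ and $\mathsf{inr}(a')$, for elements of the two candidates.
  - For $\mathsf{Id}(A,a,b)$ with $a,b\in\llbracket A\rrbracket$: $\mathsf{refl}$, if $a\sigma=b\sigma$.
  - For $\mathsf W(\lambda B)$: $\mathsf{sup}(a,\lambda t)$, where $a\in X_\sigma$ and $t$ is a family on $B(\sigma,a)$ with $t(\tau,b)\in Z_{\sigma\tau}$.
- *Suspended types.* The code is a node $C\in\mathcal O(w)$ with $C\sqsubseteq\mathsf U_j$. If $w$ is marked, a candidate with code $C{\downarrow}$ must be given, and it defines $Z$ on releasing moves. On other moves, the elements are the admissible nodes.

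By Theorem 1, these constructions commute with restriction. The one exception is a suspended type along a releasing move, which becomes a restriction of the given candidate.

**Lemma 5.** *All these pairs are candidates.*

*Proof.* It suffices to check the conditions at the identity move, treating unmarked worlds first.

(C1) For products, strong sums and constructors, this follows from Theorem 1, with an induction on membership for inductive types. Let $x$ be an admissible node. A releasing move factors through $x{\downarrow}$, which is an element. Any other move $\tau$ gives a node $x\tau$ of the right size. If $\tau$ keeps the mark, $x\tau{\downarrow}$ is a restriction of $x{\downarrow}$. If the mark is new, $x\tau{\downarrow}$ is the same node in an unmarked world. So $x\tau$ is admissible.

(C2) For a product, each table entry of $\lambda t$ lies in $D(C)$, where $C$ is the corresponding entry of $\lambda B$. Hence $\|\lambda t\|\le\|\lambda B\|$ pointwise. Where $\|\lambda B\|=\kappa_j$, we have $\|A\|<\kappa_j$, and the table has fewer than $\kappa_j$ entries, all of size $<\kappa_j$. The inequality is then strict, by regularity. This is a ground calculation, and its conclusion transfers by (K1).

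For $\mathsf{Sig}$ and $\mathsf W$ we also use $\|B(\mathrm{id},a)\|\le\|\lambda B\|$, which holds because $B(\mathrm{id},a)=(\lambda B)[a]$. The extra unit in the size of $\mathsf W$ makes room for a table indexed by $D(B(\mathrm{id},a))$. The other cases are immediate.

(C3) Let $\theta$ be a thunk that is a node.

For an inductive or suspended type $C$, Lemma 4 shows that ${\uparrow}(C,\theta)$ is a node, and it is $\sqsubseteq C$. In an unmarked world it is therefore admissible. In a marked world, ${\uparrow}(C{\downarrow},\theta{\downarrow})$ is an element, by the unmarked case or by (C3) for the given candidate. Lemma 4 identifies it with ${\uparrow}(C,\theta){\downarrow}$. This proves both admissibility and commutation.

For a product, Lemma 4 and Theorem 1 show that $\theta\sigma\cdot x$ commutes with moves and is a thunk for $B(\sigma,x)$. Hence

$$t(\sigma,x)={\uparrow}\big(B(\sigma,x),\ \theta\sigma\cdot x\big)$$

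is a family, and ${\uparrow}(\mathsf{Pi}(\lambda B),\theta)=\lambda t$ is an element. If $\theta{\downarrow}$ is a node, commutation with ${\downarrow}$ is Theorem 1(1). If $\theta{\downarrow}=\mathsf{done}(\lambda t')$, then $t{\downarrow}=t'$ by Theorem 1(2), so $(\lambda t){\downarrow}=\lambda t'$ as required.

For a strong sum, $\theta.1$ is a thunk for $A$. Put $a={\uparrow}(A,\theta.1)$. Whenever $\theta\sigma=\mathsf{done}(\mathsf{pair}(a',b'))$, we have $a\sigma=a'$ and $(\theta.2)\sigma=\mathsf{done}(b')$. So $\theta.2$ is a thunk for $B(\mathrm{id},a)$, and we conclude by (C3) for the two components. ∎

**Definition 9.** The *types of level $j$* are defined by induction on $j$. They form the least class of candidates, over all worlds, that:

- is closed under the constructions of Definition 8, with suspended codes $\sqsubseteq\mathsf U_j$;
- contains the universe $\mathsf U_i$ for each $i<j$.

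The elements of $\mathsf U_i$ at $\sigma:w\to w'$ are the codes of the types of level $i$ at $w'$.

**Lemma 6.** *Types of level $j$ are closed under restriction, have codes $\sqsubseteq\mathsf U_j$, and are types of level $j+1$. A type is determined by its code. Each $\mathsf U_j$ is a candidate.*

*Proof.* We use induction on $j$, and then on the construction of types. The bound on codes uses $|D_\alpha|<\kappa_j$ for $\alpha<\kappa_j$.

The head of a code determines which construction was used. A code $\lambda B$ determines $A$, and hence $X$ by induction. It then determines $B(\sigma,x)=((\lambda B)\sigma)[x]$, and hence the candidates with these codes. A suspended type at a marked world is determined by its code and by the type $C{\downarrow}$. The other cases are immediate.

The first two claims give (C1) and (C2) for $\mathsf U_j$. Its admissible nodes are exactly the suspended types, so (C3) follows as in Lemma 5. ∎

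### 2.3 Interpretation of the rules

**Lemma 7.** *Let $(C,Z)$ be an inductive type with eliminator $E$. Let $y$ consist of a motive and branches that are typed as in the elimination rule, with their binders represented by iterated $\lambda$'s. For $h\in Z_\sigma$, the value $E(h,y\sigma)$ is defined, lies in $\llbracket(M\sigma)[h]\rrbracket$, and commutes with moves.*

*Proof.* We use induction on the membership $h\in Z_\sigma$, and prove the claim for all $h\tau$ at once.

If $h$ is headed by a constructor, we apply the computation rule, the induction hypothesis and Theorem 1. For $\mathsf{refl}$ the two endpoints are equal, so the branch has the required type. For $\mathsf{sup}(a,\lambda t)$, the induction hypothesis says that

$$(\tau,b)\mapsto\mathsf{wrec}(t(\tau,b),y\sigma\tau)$$

is a well-typed family. The occurrence of $\mathsf{abs}$ in the rule computes its $\lambda$, which is the last argument expected by the branch.

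If $h$ is a node, put $\theta=\widehat E(h,y\sigma)$. In a marked world, the induction hypothesis applies to $h{\downarrow}$. So each $\widehat E(h\tau,y\sigma\tau)$ is either a node, or $\mathsf{done}(E(h\tau,y\sigma\tau))$ with a well-typed content. By Lemma 4 it equals $\theta\tau$. Hence $\theta$ is a thunk for $(M\sigma)[h]$. By (C3), $E(h,y\sigma)$ is an element of that type, and

$$E(h,y\sigma)\tau={\uparrow}\big((M\sigma\tau)[h\tau],\ \theta\tau\big)=E(h\tau,y\sigma\tau).$$

The last equation is the definition of $E$ if $h\tau$ is a node. Otherwise it is the first clause of reflection. ∎

We now form a category with families [9].

- A *type over* $\Gamma$ maps each environment $\gamma\in\Gamma(w)$ to the code of a type at $w$, of a fixed level, and commutes with moves.
- A *term* of type $A$ maps each $\gamma$ to an element of $\llbracket A(\gamma)\rrbracket$, and commutes with moves.
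- *Contexts* are built from the empty context by $(\Gamma,A)(w)=\{(\gamma,x)\mid\gamma\in\Gamma(w),\ x\in\llbracket A(\gamma)\rrbracket\}$.

Substitutions are tuples of terms, and they act by composition. Conversion is interpreted by equality of maps.

**Theorem 2.** *This structure is a model of $\mathrm{MLTT}$.*

*Proof.* A binder with body $t$ over $(\Gamma,A)$ is interpreted by

$$\gamma\mapsto\lambda\big((\sigma,x)\mapsto t(\gamma\sigma,x)\big).$$

This commutes with moves by Theorem 1(1). It commutes with substitutions because they commute with moves. It only depends on the map $t$, so the $\xi$ rule holds.

Type formers are interpreted by Definition 8, and application by $f[x]$. Theorem 1(2) gives $\beta$. It also gives $\eta$, since every element of a product has the form $\lambda t$. Every element of a strong sum is a pair, which gives its $\beta$ and $\eta$ rules. The other eliminators are given by Lemma 7, and their computation rules by their definitions and Theorem 1(2).

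Finally, a term of type $\mathsf U_j$ is exactly a type of level $j$. Decoding and the inclusions between universes are therefore identities. ∎

## 3 Classical Logic and Choice

### 3.1 Closed values

Let $*$ be the world with no labels. It has a unique move to every world. Its open values are elements of $\gimel V_0$, where $V_0$ is the set of values with empty support. We call the types, elements and environments at $*$ *closed*.

We first show that unused labels can be removed. For stages $K$ and $L$, let $K\otimes L$ be the stage of pairs $(k,l)$ with disjoint supports. For $w=(K,m)$, put $w\otimes L=(K\otimes L,m)$. Let $\iota:w\to w\otimes L$ be the evident move, keeping the mark if there is one. Its projection is surjective, so $v\mapsto v\iota$ is injective. Each move $\sigma$ induces a move $\sigma\otimes L$ with $\iota(\sigma\otimes L)=\sigma\iota$.

**Lemma 8.** *Let $v,A:K\to V$ be equivariant.*

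1. *If $v\iota\in\mathcal O(w\otimes L)$ then $v\in\mathcal O(w)$. If $G(y\iota)$ is defined then so is $G(y)$.*
2. *If $A\iota$ is a type of level $j$ then so is $A$. If moreover $v\iota\in\llbracket A\iota\rrbracket$, then $v\in\llbracket A\rrbracket$.*

*Proof.* (1) Runs descend along a surjective projection. It therefore suffices to show that $v$ is open when $v\iota$ is. We use induction on the height of the derivation in Definition 4.

For a node, $I(v\iota)$ contains no label of $L$, because the support of $v(k)$ is contained in that of $k$. If $k$ and $k'$ agree on $I(v\iota)$, choosing $l$ fresh for both gives $v(k)=v(k')$. For $v=\Lambda(A,b)$, the induction hypothesis applies to $A\iota$ and to the restriction of the body of $v\iota$ to $(K.A)\otimes L$. Constructors are immediate.

(2) We use induction on $j$, and then on the construction of $A\iota$. The claim about elements is proved for all restrictions $A\sigma$ at once.

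The main step concerns binders. Suppose that $f\iota=\lambda t'$, and that the induction hypothesis applies to the domain and to the values of $t'$. The domain of $f$ is then a type $(A_0,X)$. For $x\in X_\sigma$, Theorem 1 gives

$$(f\sigma\iota)[x\iota]=t'(\sigma\otimes L,\ x\iota).$$

By (1), $t(\sigma,x)=(f\sigma)[x]$ is defined. By induction it is a type, or an element of the required type. It commutes with moves because $\iota$ is injective. Finally $f=\lambda t$, since $f\iota$ and $(\lambda t)\iota$ have the same domain and the same body $(f\iota\pi)[u]$.

This treats the codes $\mathsf{Pi}$, $\mathsf{Sig}$ and $\mathsf W$, and the elements of products. The codes $\mathsf{Sum}$ and $\mathsf{Id}$, and pairs, descend componentwise. For elements of inductive types we use a further induction on membership, with the main step for $\mathsf{sup}$. Admissible nodes and suspended types descend because $\iota$ commutes with ${\downarrow}$ and reflects $\sqsubseteq$. For elements of $\mathsf U_i$ we use the induction on levels. ∎

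In particular, an environment $\gamma\in\Gamma(w)$ with $I(\gamma)=\emptyset$ is the restriction of a unique closed environment. To see this, drop the mark and apply the lemma to each component in turn, with $K$ the stage of $*$.

The next theorem says that any choice problem on closed environments is solved by a term.

**Theorem 3.** *Let $C$ be a type over $\Gamma$, and let $R$ be any relation in $\mathcal N$. Suppose that for each closed $\gamma$ there is $v\in\llbracket C(\gamma)\rrbracket$ with $R(\gamma,v)$. Then there is a term $t$ of type $C$ such that $R(\gamma,t(\gamma))$ for each closed $\gamma$.*

*Proof.* We may assume that $R(\gamma,v)$ implies $v\in\llbracket C(\gamma)\rrbracket$. Let $q$ be the length of $\Gamma$. Apply Lemma 1 with $X=V_0^q$ and $Y=V_0$ to obtain $g$. Consider the ground operation with parameter $g$ given by

$$G(y)=\mathsf{ask}\big((s_n)_n;\ \mathsf{ret}\,v_0,\mathsf{ret}\,v_1,\dots\big)\qquad\text{for }y\in V_0^q\text{ and }g(y,n)=(s_n,v_n).$$

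It is equivariant, since permutations fix $V_0$ pointwise. Form $\widehat G$, this time declaring $y$ ready when $S(y)=\emptyset$.

Let $\gamma\in\Gamma(w)$. If $I(\gamma)\ne\emptyset$, then $\widehat G(\gamma)$ is a node. Otherwise $\gamma$ is the restriction of a closed $\gamma_0$. By Lemma 1 there is then a least $n$ with $T(s_n)$, and $R(\gamma_0,v_n)$ holds. So $\widehat G(\gamma)$ is the restriction of $\mathsf{done}(v_n)$, and its content lies in $\llbracket C(\gamma)\rrbracket$.

Thus $\widehat G$ is defined on all environments. It commutes with moves, by Lemma 4 in the first case and trivially in the second. Hence $\widehat G(\gamma)$ is a thunk for $C(\gamma)$. By (C3),

$$t(\gamma)={\uparrow}\big(C(\gamma),\widehat G(\gamma)\big)$$

is a term. On a closed environment it returns the chosen $v_n$. ∎

**Lemma 9.** *The following hold for closed types.*

1. *$\mathsf{Empty}$ has no element, and the elements of $\mathsf{Nat}$ are the numerals.*
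2. *$\mathsf{Id}(A,a,b)$ is inhabited if and only if $a=b$.*
3. *The elements of $\mathsf{Sum}$ and $\mathsf{Sig}$ are the injections and the pairs of closed elements.*
4. *$\mathsf{Pi}(\lambda B)$ is inhabited if and only if $B(\mathrm{id},a)$ is inhabited for every closed $a$.*

*Proof.* There are no nodes at $*$, which gives (1) to (3). In (4), one direction is application. For the other, Theorem 3 provides a family $t$, and we take $\lambda t$. ∎

**Theorem 4.** *For every pole, the structure of Theorem 2 is, in $\mathcal N$, a model of $\mathrm{MLTT}^c$ in which $\mathbf 0$ has no closed term.*

*Proof.* Consider the type $X$ in the context $(X:U_j,\ f:\neg\neg X)$. Let $(A,f)$ be a closed environment. If $A$ had no element, $\neg A$ would be inhabited by Lemma 9(4). Applying $f$ would then give an element of $\mathsf{Empty}$. So $A$ has an element. Theorem 3 now provides a term of type $X$, and we interpret $\mathcal C_j$ by its double abstraction. ∎

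### 3.2 Adequacy

The *finite types* are generated from $\mathbb N$ by $\to$. The language of finite type arithmetic has variables of all these types, application, $0$, successor, $+$, $\times$, and equations at type $\mathbb N$. In $\mathcal N$ it has its ordinary set-theoretic meaning: a type $\mathfrak s$ denotes the set $N_{\mathfrak s}$ of all functionals of that type. In type theory we put

$$x\approx_{\mathbb N}y\ :=\ \mathrm{Id}(x,y),\qquad f\approx_{\mathfrak s\to\mathfrak t}g\ :=\ \Pi_{x,y:\mathfrak s}\ x\approx_{\mathfrak s}y\to f\,x\approx_{\mathfrak t}g\,y.$$

The translation $\varphi^*$ reads propositions as types, and relativizes each quantifier to the $x$ such that $x\approx x$.

**Lemma 10.** *For each sentence $\varphi$, it holds in $\mathcal N$ that $\varphi^*$ is inhabited if and only if $\varphi$.*

*Proof.* By induction on $\mathfrak s$ we define a partial surjection $e_{\mathfrak s}$ from the closed elements of $\mathfrak s$ onto $N_{\mathfrak s}$. We show at the same time that $x\approx y$ is inhabited exactly when $e(x)$ and $e(y)$ are defined and equal.

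At $\mathbb N$ we use Lemma 9. At $\mathfrak s\to\mathfrak t$, we put $e(f)=F$ when $e(f[x])=F(e(x))$ for all $x$ in the domain of $e_{\mathfrak s}$. The description of $\approx$ follows from Lemma 9(4). For surjectivity, let $F$ be given. Apply Theorem 3 to the relation

$$R(x,v)\ :\iff\ \text{if $e(x)$ is defined, then }e(v)=F(e(x)).$$

It is total because $e_{\mathfrak t}$ is onto. The resulting term $t$ satisfies $e(\lambda t)=F$.

The maps $e$ commute with application. They also commute with the arithmetical operations, by induction and the computation rules. The lemma now follows by induction on formulas, using Lemma 9. ∎

**Theorem 5 (Adequacy).** *From a derivation of $\vdash t:\varphi^*$ in $\mathrm{MLTT}^c$ one can compute a closed $\lambda$-term with call/cc and quote that realizes $\varphi$ for every pole.*

*Proof.* Follow the derivation in the model of Theorem 4, and then apply Lemma 10. This effectively produces a classical proof of $\varphi$. Its premises are axioms of $\mathrm{ZF}_\varepsilon$, instances of (K1) and instances of Lemma 1. Each premise has an explicit realizer that does not depend on the pole. Krivine's adequacy lemma [12] turns the proof into the required program. ∎

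*Remark 1.* The usual witness extraction procedures [17] apply to these realizers. In particular, a proof that a decidable relation on integers is total yields a program computing witnesses. The proof may project from classical existentials, and may compute types from classical decisions.

### 3.3 Independence of the axiom of choice

Let $\mathrm{WO}$ be the sentence of finite type arithmetic stating that $\mathbb N\to\mathbb N$ has a well-ordering. With $x$ of type $\mathbb N\to\mathbb N$, let $\mathrm{Ch}$ be the sentence

$$\exists F\ \forall P\ \big(\exists x\ P\,x=0\ \to\ P\,(F\,P)=0\big).$$

**Theorem 6 (Independence).** *$\mathrm{MLTT}^c$ is consistent with $\neg\mathrm{WO}^*$. It proves none of $\mathrm{WO}^*$, $\mathrm{Ch}^*$, $\mathrm{AC}_{\mathrm{ext}}$ and $\mathrm{Ext}_-$.*

*Proof.* Take the pole of (K2). Then $\neg\mathrm{WO}$ holds in $\mathcal N$. By Zermelo's argument, ZF proves $\mathrm{Ch}\to\mathrm{WO}$, so $\neg\mathrm{Ch}$ holds as well. By Lemma 10, the types $\neg\mathrm{WO}^*$ and $\neg\mathrm{Ch}^*$ are inhabited in our model. A derivation of $\mathbf 0$ from them would make $\bot$ hold in $\mathcal N$, contradicting (K2).

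It remains to derive $\mathrm{Ch}^*$ from each of the two principles.

Assume $\mathrm{AC}_{\mathrm{ext}}$. Consider the type $\Sigma_P\,P\approx P$, where two pairs are equivalent if their first components are related by $\approx$. Relate $P$ to $y$ when $(\Sigma_x\,P\,x=0)\to P\,y=0$. This relation is compatible with $\approx$, and it is total by $\mathsf{em}$. It therefore has an extensional choice function. We extend this function to all $P$ by deciding $P\approx P$ with $\mathsf{em}$, and obtain $\mathrm{Ch}^*$.

Assume $\mathrm{Ext}_-$. It provides a map $\mathsf{ext}$ such that $\mathsf{ext}\,P$ is pointwise equal to $P$, and such that pointwise equal functions have identical images. Take $F\,P=\varepsilon\,(\mathsf{ext}\,P)$, with $\varepsilon$ as in the introduction. If $P\approx P'$ then $P$ and $P'$ are pointwise equal, so $F\,P$ and $F\,P'$ are identical. This proves $\mathrm{Ch}^*$. ∎

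All four statements hold in the set-theoretic model of $\mathrm{MLTT}^c$, so they cannot be refuted either.

**Corollary 1.** *Theorem 5 fails for $\mathrm{MLTT}^c$ with function extensionality.*

*Proof.* That theory proves $\mathrm{Ext}_-$, with $\mathsf{ext}$ the identity. It therefore proves $\mathrm{Ch}^*$. But $\mathrm{Ch}$ has no realizer for the pole of (K2). ∎

## 4 Further Work

The theory $\mathrm{MLTT}^c$ proves extensional dependent choice, by iterating an intensional choice function. Theorem 6 shows that it stops short of full choice, but we have not determined exactly where it stops. We do not know whether it is conservative, for finite type arithmetic, over ZF with dependent choice and a matching hierarchy of universes. A test case is the existence of a non-measurable set of reals. By Lemma 10, one consistent standard realizability model without such a set would show that its existence is unprovable.

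The programs of Theorem 5 are extracted from the correctness proof of the model, and we have not tried to make them efficient. It would be useful to describe them by a direct abstract machine, in which the values, and the terms equivalent to values [14], run at their usual cost.

Finally, our size bounds rely on predicativity. An impredicative sort of propositions would require a different treatment of its proofs.

## References

1. S. Allen. A non-type-theoretic definition of Martin-Löf's types. *LICS*, 1987.
2. U. Berger, H. Schwichtenberg. An inverse of the evaluation functional for typed λ-calculus. *LICS*, 1991.
3. J. Carlström. EM + Ext₋ + AC_int is equivalent to AC_ext. *Mathematical Logic Quarterly* 50(3):236–240, 2004.
4. M. Escardó. Continuity of Gödel's system T definable functionals via effectful forcing. *MFPS*, 2013.
5. M. Gabbay, A. Pitts. A new approach to abstract syntax with variable binding. *Formal Aspects of Computing* 13, 2002.
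6. T. Griffin. A formulae-as-types notion of control. *POPL*, 1990.
7. H. Herbelin. On the degeneracy of Σ-types in presence of computational classical logic. *TLCA*, 2005.
8. H. Herbelin. A constructive proof of dependent choice, compatible with classical logic. *LICS*, 2012.
9. M. Hofmann. Syntax and semantics of dependent types. In *Semantics and Logics of Computation*, Cambridge University Press, 1997.
10. H. Ishihara, M. E. Maietti, S. Maschio, T. Streicher. Consistency of the intensional level of the Minimalist Foundation with Church's thesis and axiom of choice. *Archive for Mathematical Logic* 57:873–888, 2018.
11. J.-L. Krivine. Dependent choice, 'quote' and the clock. *Theoretical Computer Science* 308, 2003.
12. J.-L. Krivine. Realizability algebras II: new models of ZF + DC. *Logical Methods in Computer Science* 8(1:10), 2012.
13. J.-L. Krivine. A program for the full axiom of choice. *Logical Methods in Computer Science* 17(3:21), 2021.
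14. R. Lepigre. A classical realizability model for a semantical value restriction. *ESOP*, 2016. arXiv:1603.07484.
15. P. Martin-Löf. 100 years of Zermelo's axiom of choice: what was the problem with it? *The Computer Journal* 49(3):345–350, 2006.
16. A. Miquel. Classical program extraction in the calculus of constructions. *CSL*, 2007.
17. A. Miquel. Existential witness extraction in classical realizability and via a negative translation. *Logical Methods in Computer Science* 7(2), 2011.
18. É. Miquey. A sequent calculus with dependent types for classical arithmetic. *LICS*, 2018.
19. S. Park. Global choice without excluded middle in dependent type theory. arXiv:2610.37498, 2026.
20. P.-M. Pédrot. "Upon this quote I will build my Church thesis". *LICS*, 2024.
21. P.-M. Pédrot, N. Tabareau. The fire triangle: how to mix substitution, dependent elimination, and effects. *POPL*, 2020.
22. K. Watkins, I. Cervesato, F. Pfenning, D. Walker. A concurrent logical framework I: judgments and properties. Technical report CMU-CS-02-101, 2002.
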